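\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\let\phi\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tp}{\tilde{p}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Ricci curvature, slow volume growth, and parallel forms]{Nonnegative Ricci curvature, slow volume growth,\\ and parallel one-forms}
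\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Navarro, Pan, and Zhu proved that an open manifold with $\Ric\ge 0$, sublinear diameter growth, and subquadratic relative volume growth has a virtually abelian fundamental group, which is finite if the Ricci curvature is positive somewhere. We give a short proof of both statements, based on a Bochner formula for closed one-forms that minimize an energy of nearly linear growth. No limit spaces are used. In place of the relative volume condition, the proof only needs $\vol B_r(p)\le Cr^\beta$ for some $\beta<2$ along a sequence of radii tending to infinity.
\end{abstract}

\maketitle

\tableofcontents

\parskip=4pt plus 0.5pt

\section{Introduction}\label{sec:intro}

By a theorem of Cheeger--Gromoll \cite{CG71}, the fundamental group of a closed manifold with $\Ric\ge 0$ contains some $\Z^k$ with finite index, and the universal cover splits off $\R^k$. Both conclusions fail for open (complete and noncompact) manifolds: Nabonnand \cite{Nab80} found an example with $\Ric>0$ and $\pi_1=\Z$, and Wei \cite{Wei88} found examples whose fundamental groups are not virtually abelian. The conclusions return when the volume grows slowly. For linear volume growth, virtual abelianness is due to Navarro--Pan--Zhu \cite{NPZ24} and the splitting to Huang--Huang \cite{HH25}.

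In \cite{NPZ26}, Navarro--Pan--Zhu went beyond linear growth by means of the function
$$\RV(s)=\limsup_{r\to\infty}\frac{\vol B_{rs}(p)}{\vol B_r(p)},\qquad s\ge 1.$$
One says that $(M,p)$ has \emph{sublinear diameter growth} if $\diam(\partial B_r(p))/r\to 0$ as $r\to\infty$, with distances taken in $M$. The purpose of this paper is to give a simple proof of the two main theorems of \cite{NPZ26}, which read as follows.

\begin{mainthm}[\cite{NPZ26}]\label{mainthm:abel}
Let $M^n$ be an open manifold with $\Ric\ge0$ and sublinear diameter growth. If $\RV(s)/s^2\to0$ as $s\to\infty$, then $\pi_1(M)$ has a finite index subgroup isomorphic to $\Z^k$, with $0\le k\le n-1$.
\end{mainthm}

\begin{mainthm}[\cite{NPZ26}]\label{mainthm:finite}
Let $M$ be an open manifold with $\Ric\ge0$ and sublinear diameter growth. If $\Ric>0$ at some point and $\RV(s)/s^{1+\delta}\to0$ as $s\to\infty$ for some $\delta\in(0,1)$, then $\pi_1(M)$ is finite.
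\end{mainthm}

Either assumption on $\RV$ implies the absolute volume bound
\begin{equation}\label{cond:V}\tag{V}
\liminf_{r\to\infty}\frac{\vol B_r(p)}{r^\beta}<\infty\quad\text{for some }\beta<2,
\end{equation}
and we use nothing else about the volume. Thus we prove a stronger statement.

\begin{mainthm}\label{mainthm:split}
Let $M^n$ be an open manifold with $\Ric\ge0$, sublinear diameter growth, and \eqref{cond:V}. Then for some $0\le k\le n-1$, the group $\pi_1(M)$ has a finite index subgroup isomorphic to $\Z^k$, and the universal cover $\tM$ splits off $\R^k$ isometrically.
\end{mainthm}

\begin{rem}
Question 1.1 of \cite{NPZ26} asks for an open manifold with $\Ric>0$, sublinear diameter growth, $\vol B_r(p)=o(r^{1+\delta})$ for some $\delta\in(0,1)$, and $\pi_1=\Z$. Theorem \ref{mainthm:split} shows that there is none. Manifolds with $\Ric>0$, $\pi_1=\Z$, and quadratic volume growth do exist; see \cite[Remark 1.2]{NPZ26}.
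\end{rem}

The new ingredient is an open version of Bochner's theorem that, on a closed manifold with $\Ric\ge0$, every class in $H^1(M;\R)$ contains a parallel form. Fix a lift $\tp\in\tM$ of $p$, and write $|\gamma|=d(\tp,\gamma\tp)$ for $\gamma\in\Gamma=\pi_1(M,p)$.

\begin{thm}[Parallel representatives]\label{thm:parallel}
Let $M$ be a complete manifold with $\Ric\ge0$ and \eqref{cond:V}. Let $\phi\colon\Gamma\to\R$ be a homomorphism such that $|\phi(\gamma)|\le C(1+|\gamma|)^a$ for some constants $C,a>0$. Then there is a smooth function $f$ on $\tM$ with parallel gradient such that
$$f(\gamma x)=f(x)+\phi(\gamma)\qquad\text{for all }\gamma\in\Gamma,\ x\in\tM.$$
\end{thm}

The idea is as follows. The class $\phi$ contains a closed form of size $O(r^m)$ on $B_r(p)$, where $m$ may be large. Bochner's argument for a harmonic representative on $B_r(p)$ leaves a cutoff error of order $r^{2m-2}\vol B_r(p)$, which is useless. We minimize a $(1+\eps)$-energy instead. The divergence-free field attached to the minimizer $\omega$ has size at most $|\omega|^\eps$, and applying Bochner's argument to this field leaves an error of order $r^{2m\eps-2}\vol B_r(p)$. For small $\eps$, this tends to $0$ along a sequence of radii.

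For comparison, the proof in \cite{NPZ26} studies equivariant asymptotic cones of a tower of covers. It needs a regularity and rigidity theory for $\mathrm{RCD}(0,N)$ spaces with a ray as quotient, distributional Ricci curvature, the convergence results of \cite{NPZ24}, and, for Theorem \ref{mainthm:finite}, a splitting theorem from \cite{HH25}. We use none of these. Beyond textbook material, we rely on the Abresch--Gromoll inequality, the Milnor--Gromov theorem, and classical interior estimates for elliptic equations.

\begin{rem}
The closest earlier argument is that of Huang--Huang \cite{HH25}, who obtain a splitting under \eqref{cond:V} by applying Bochner's formula to an equivariant harmonic function. They need this function to have almost linear growth, and deduce that from the structure of asymptotic cones. Changing the energy is what lets us allow arbitrary polynomial growth. The computation in Lemma \ref{lem:bochner} is of a known type: compare Uhlenbeck's subsolution argument \cite{Uhl77}, Zhang's vanishing theorem for $p$-harmonic one-forms \cite{Zha01}, and the Euclidean estimates for the stress field in \cite{CM18,GM23}. Lemma \ref{lem:distortion} is a quantitative form of Sormani's proof of finite generation \cite{Sor00}; see also the escape rate bound in \cite[Proposition 3.2]{NPZ24}.
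\end{rem}

\noindent\textbf{Organization of the paper.} Section \ref{sec:pre} lists the classical results that we quote. Section \ref{sec:parallel} proves Theorem \ref{thm:parallel}. Section \ref{sec:groups} deduces Theorems \ref{mainthm:abel}, \ref{mainthm:finite}, and \ref{mainthm:split} by induction on the dimension.

\section{Preliminaries}\label{sec:pre}

Manifolds are connected and have no boundary. We identify one-forms with vector fields through the metric. The constant $C$ may change from line to line.

\subsection{Ricci curvature and nilpotent groups}

We need the excess estimate only near the midpoint of a segment.

\begin{thm}[Abresch--Gromoll \cite{AG90}]\label{thm:AG}
In a complete manifold of dimension $n\ge2$ with $\Ric\ge0$, let $x$ be the midpoint of a minimal geodesic of length $2L$ from $y_1$ to $y_2$. If $d(x,z)\le\delta L$ with $\delta\le1/4$, then
$$d(y_1,z)+d(z,y_2)-2L\le C(n)\,\delta^{\frac n{n-1}}L.$$
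\end{thm}

\begin{thm}[Milnor \cite{Mil68}, Gromov \cite{Gro81}]\label{thm:MG}
If $M$ is complete with $\Ric\ge0$ and $\pi_1(M)$ is finitely generated, then $\pi_1(M)$ has a nilpotent subgroup of finite index.
\end{thm}

Recall that a finitely generated nilpotent group has a torsion-free subgroup of finite index, that all of its subgroups are finitely generated, and that it maps onto $\Z$ if it is infinite. We write $[g,h]=ghg^{-1}h^{-1}$.

Recall also that if a nonconstant function $f$ on a complete manifold has parallel gradient, then the flow of $\nabla f/|\nabla f|$ identifies the manifold isometrically with $\R\times f^{-1}(0)$.

\subsection{Local analysis}

We call a one-form on a connected open set $U\subseteq M$ \emph{exact} if it equals $dv$ for some $v\in W^{1,1}_{loc}(U)$. The following three facts need no curvature assumption. Let $0<\eps<1$.

\begin{enumerate}
\item[(E1)] If $U_i$ are connected open sets increasing to $U$, and exact forms on $U_i$ converge in $L^1_{loc}(U)$, then the limit is exact. Indeed, normalize the potentials to have mean zero on a fixed small ball; they then converge in $W^{1,1}_{loc}(U)$ by the Poincar\'e inequality.

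\item[(E2)] Every weak solution $w\in W^{1,1+\eps}_{loc}(U)$ of
$$\dv\big((1+|\nabla w|^2)^{\frac{\eps-1}2}\nabla w\big)=0$$
is smooth. Local boundedness and H\"older continuity of the gradient are classical (\cite[Chapter 4]{LU68}; see also \cite{Tol84}). Since the equation is nondegenerate, Schauder theory gives the rest.

\item[(E3)] Let $U$ be relatively compact and let $Q\subseteq U$ be compact. If a smooth function $h\ge0$ satisfies $\dv(P\nabla h)\ge0$ on $U$, where $P$ is a smooth field of symmetric endomorphisms with $I\le P\le\eps^{-1}I$, then $\sup_Qh\le C\int_Uh$. Here $C$ depends only on $Q$, $U$, $\eps$, and the metric. This is the De Giorgi--Moser estimate \cite[Theorem 4.1]{HL11}, applied in charts.
\end{enumerate}

\section{Parallel one-forms under slow volume growth}\label{sec:parallel}

In this section we prove Theorem \ref{thm:parallel}, and $M^n$ and $\phi$ are as in its statement. A function $u$ on $\tM$ is \emph{equivariant} if $u(\gamma x)=u(x)+\phi(\gamma)$ for all $\gamma$ and $x$; its differential then descends to $M$. There are three steps. We represent $\phi$ by a form of polynomial growth, we improve this form on a large ball by minimizing an energy, and we let the radius go to infinity.

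\subsection{A representative of polynomial growth}

\begin{lem}\label{lem:competitor}
There is a locally Lipschitz equivariant function $u$ on $\tM$ whose differential descends to a form $\alpha$ with $|\alpha|\le Cr^m$ almost everywhere on $B_r(p)$, for all $r\ge1$. Here $m=a+n$.
\end{lem}

\begin{proof}
For $\gamma\in\Gamma$, set
$$\psi_\gamma(x)=\max\{0,\ 1+d(x,\Gamma\tp)-d(x,\gamma\tp)\}.$$
These functions are $2$-Lipschitz, $\psi_{g\gamma}(gx)=\psi_\gamma(x)$ for $g\in\Gamma$, and $\Psi=\sum_\gamma\psi_\gamma\ge1$. If $\psi_\gamma$ is nonzero somewhere in $B_r(\tp)$, then $|\gamma|\le 2r+1$. There are at most $Cr^n$ such $\gamma$ by Bishop's volume bound, because the balls of some fixed radius around the points of $\Gamma\tp$ are disjoint. Hence
$$u=\Psi^{-1}\sum_\gamma\phi(\gamma)\psi_\gamma$$
is locally Lipschitz and equivariant, and $|u|\le Cr^a$ on $B_r(\tp)$. The formula $du=\Psi^{-1}\sum_\gamma(\phi(\gamma)-u)\,d\psi_\gamma$ now gives $|du|\le Cr^{a+n}$ on $B_r(\tp)$, which projects onto $B_r(p)$.
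\end{proof}

\subsection{A Bochner inequality for energy minimizers}

With $\beta$ as in \eqref{cond:V}, fix $\eps\in(0,1)$ so small that
\begin{equation}\label{eq:eps}
\beta+2m\eps<2.
\end{equation}
Define $\Phi\colon TM\to TM$ by
$$\Phi(\xi)=(1+|\xi|^2)^{\frac{\eps-1}2}\xi.$$

\begin{lem}\label{lem:bochner}
Let $\omega$ be a smooth closed one-form on an open subset of $M$, and suppose that $X=\Phi(\omega)$ is divergence-free. Then\\
(1) $\dv(\nabla_XX)\ge\eps|\nabla X|^2$;\\
(2) $\nabla_XX=\frac12P\nabla|X|^2$ for a smooth symmetric $P$ with $I\le P\le\eps^{-1}I$.
\end{lem}

\begin{proof}
We view $\nabla X$ as the endomorphism $\xi\mapsto\nabla_\xi X$, and likewise $S=\nabla\omega$. Since $\omega$ is closed, $S$ is symmetric. By the chain rule, $\nabla X=AS$, where
$$A=(1+|\omega|^2)^{\frac{\eps-1}2}\Big(I-(1-\eps)\frac{\omega\otimes\omega}{1+|\omega|^2}\Big).$$
The eigenvalues $a_1\le a_2\le\dots\le a_n$ of the symmetric endomorphism $A$ are positive and satisfy $a_1\ge\eps a_n$. Moreover, $a_1$ is a smooth function and $AX=a_1X$. In an orthonormal eigenbasis of $A$,
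$$\tr\big((\nabla X)^2\big)=\sum_{i,j}a_ia_jS_{ij}^2\ge\eps\sum_{i,j}a_i^2S_{ij}^2=\eps|\nabla X|^2.$$
For every vector field, commuting covariant derivatives gives the Bochner--Yano identity
$$\dv(\nabla_XX)=\tr\big((\nabla X)^2\big)+X(\dv X)+\Ric(X,X).$$
As $\dv X=0$ and $\Ric\ge0$, this proves (1). For (2), note that
$$\tfrac12\nabla|X|^2=(AS)^TX=SAX=a_1SX,\qquad \nabla_XX=ASX,$$
and take $P=A/a_1$.
\end{proof}

\begin{prop}\label{prop:almost_parallel}
For every $r\ge1$, there is a smooth closed one-form $\omega$ on $B_{2r}(p)$ such that $\omega-\alpha$ is exact, $X=\Phi(\omega)$ is divergence-free, and
$$\int_{B_r(p)}|\nabla X|^2\le C\,r^{2m\eps-2}\vol B_{2r}(p),$$
with $C$ independent of $r$.
\end{prop}

\begin{proof}
Write $B=B_{2r}(p)$. By (E1), the forms $\omega\in L^{1+\eps}(B)$ with $\omega-\alpha$ exact make up a closed affine subspace of a reflexive Banach space. The energy
$$E(\omega)=\int_B(1+|\omega|^2)^{\frac{1+\eps}2}$$
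is convex, continuous, and coercive, so it has a minimizer $\omega$ on this subspace. Varying $\omega$ by $dv$ with $v\in C_c^\infty(B)$ shows that $X=\Phi(\omega)$ is weakly divergence-free. Locally $\omega=dw$ with $w\in W^{1,1+\eps}$, so $\omega$ is smooth and closed by (E2).

We have $|X|^2\le(1+|\omega|^2)^\eps$ and $2\eps<1+\eps$. Thus H\"older's inequality, the bound $E(\omega)\le E(\alpha)$, and Lemma \ref{lem:competitor} yield
\begin{equation}\label{eq:L2}
\frac1{\vol B}\int_B|X|^2\le\Big(\frac{E(\alpha)}{\vol B}\Big)^{\frac{2\eps}{1+\eps}}\le Cr^{2m\eps}.
\end{equation}
Let $\eta$ be a Lipschitz function with compact support in $B$, with $\eta=1$ on $B_r(p)$ and $|\nabla\eta|\le2/r$. By Lemma \ref{lem:bochner}(1),
$$\eps\int_B\eta^2|\nabla X|^2\le-2\int_B\eta\,\langle\nabla\eta,\nabla_XX\rangle\le\frac4r\Big(\int_B\eta^2|\nabla X|^2\Big)^{1/2}\Big(\int_B|X|^2\Big)^{1/2}.$$
Hence $\int_{B_r(p)}|\nabla X|^2\le16(\eps r)^{-2}\int_B|X|^2$, and we conclude by \eqref{eq:L2}.
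\end{proof}

\subsection{Passing to the limit}

The function $s\mapsto s(1+s^2)^{(\eps-1)/2}$ is an increasing homeomorphism of $[0,\infty)$ and is asymptotic to $s^\eps$ at infinity. Therefore $\Phi$ is a homeomorphism that commutes with parallel transport, and
\begin{equation}\label{eq:inverse}
\lambda^{-1/\eps}\,\Phi^{-1}(\lambda\xi)\to|\xi|^{\frac1\eps-1}\xi\quad\text{as $\lambda\to\infty$, uniformly for bounded $|\xi|$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
If $M$ is a Riemannian product $\R\times M'$, then $M'$ satisfies the same hypotheses, with the same $\Gamma$ and the same numbers $|\gamma|$, and a solution for $M'$ pulls back to one for $M$. The theorem is trivial for a point. So we may assume that $M$ itself does not split off a line.

Choose $r_i\to\infty$ increasing, with $\vol B_{2r_i}(p)\le Cr_i^\beta$. Let $\omega_i$ and $X_i=\Phi(\omega_i)$ be given by Proposition \ref{prop:almost_parallel} for $r=r_i$. By \eqref{eq:eps},
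$$\int_{B_{r_i}(p)}|\nabla X_i|^2\to0.$$
Set $\lambda_i=\max\{1,\|X_i\|_{L^2(B_1(p))}\}$ and $Y_i=X_i/\lambda_i$. The Poincar\'e inequality, applied to $|Y_i|$, shows that $Y_i$ is bounded in $W^{1,2}$ on each bounded domain. By Rellich's theorem, a subsequence converges in $L^2_{loc}$ and almost everywhere to a field $Y$ with $\nabla Y=0$ weakly. So $Y$ is smooth and parallel. We may also assume that $\lambda_i\to\lambda\in[1,\infty]$.

By Lemma \ref{lem:bochner}, $\dv(P_i\nabla|Y_i|^2)\ge0$ with $I\le P_i\le\eps^{-1}I$. Hence (E3) bounds $|Y_i|$ on each compact set, uniformly for large $i$. This justifies the use of dominated convergence in both cases below.

Suppose that $\lambda=\infty$. Then $\|Y\|_{L^2(B_1(p))}=1$, and by \eqref{eq:inverse},
$$\lambda_i^{-1/\eps}(\omega_i-\alpha)\to|Y|^{\frac1\eps-1}Y\quad\text{in }L^1_{loc}.$$
The limit is nonzero and parallel, and it is exact by (E1). Then $M$ splits off a line, contrary to our assumption.

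Therefore $\lambda<\infty$, and $\omega_i=\Phi^{-1}(\lambda_iY_i)$ converges in $L^1_{loc}$ to the parallel form $\omega=\Phi^{-1}(\lambda Y)$. By (E1), $\omega=\alpha+dv$ on $M$. Let $\pi\colon\tM\to M$ be the covering map. The function $f=u+v\circ\pi$ is equivariant and satisfies $df=\pi^*\omega$. Its smooth representative is the required function.
\end{proof}

\section{Structure of fundamental groups}\label{sec:groups}

For a finitely generated group $\Gamma$, let $\|\gamma\|_\Gamma$ denote word length with respect to a finite generating set. We consider the following condition on $(M,p)$, which does not depend on that set:
\begin{equation}\label{cond:D}\tag{D}
\Gamma=\pi_1(M,p)\text{ is finitely generated, and }\|\gamma\|_\Gamma\le C(1+|\gamma|)^a\text{ for some }C,a>0.
\end{equation}
Under \eqref{cond:D}, every homomorphism $\Gamma\to\R$ satisfies the growth assumption of Theorem \ref{thm:parallel}. Sublinear diameter growth is used only in the next lemma.

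\begin{lem}\label{lem:distortion}
An open manifold $M^n$ with $\Ric\ge0$ and sublinear diameter growth satisfies \eqref{cond:D}.
\end{lem}

\begin{proof}
We may assume $n\ge2$. With $C(n)$ from Theorem \ref{thm:AG}, fix $\tau\in(0,1/12)$ such that $C(n)(3\tau)^{n/(n-1)}\le2\tau$. Fix $L_0>0$ such that $\diam(\partial B_r(p))\le\tau r$ for $r\ge L_0/2$, and let $c$ be a unit speed ray from $p$.

Let $\gamma\in\Gamma$ with $|\gamma|=2L>2L_0$. Let $x$ be the midpoint of a minimal geodesic from $\tp$ to $\gamma\tp$, and put $r=d(x,\Gamma\tp)=d(\pi(x),p)\le L$. We claim that $r\le(1-\tau)L$. Suppose not. Then $d(\pi(x),c(r))\le\tau L$, so $c(r+2\tau L)$ has a lift $z$ with $d(x,z)\le3\tau L$. On the other hand, $d(z,\Gamma\tp)=r+2\tau L>(1+\tau)L$, and thus
$$d(\tp,z)+d(z,\gamma\tp)-2L>2\tau L.$$
This contradicts Theorem \ref{thm:AG} on $\tM$ and proves the claim.

Choose $g\in\Gamma$ with $d(x,g\tp)\le(1-\tau)L$. Then $\gamma=g\cdot(g^{-1}\gamma)$, and both $|g|$ and $|g^{-1}\gamma|$ are at most $(2-\tau)L=(1-\tau/2)|\gamma|$. Iterating, we write $\gamma$ as a product of at most $2^j$ elements of the finite set $\{g:|g|\le2L_0\}$, where $j$ is the least integer with $(1-\tau/2)^j|\gamma|\le2L_0$. Since $2^j$ is bounded by a polynomial in $|\gamma|$, \eqref{cond:D} follows.
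\end{proof}

To carry \eqref{cond:D} through the induction, we need an easy case of the fact that subgroups of nilpotent groups are polynomially distorted \cite{Osi01}.

\begin{lem}\label{lem:kernel}
Let $\Gamma$ be a finitely generated nilpotent group, and let $K$ be the kernel of a surjective homomorphism $\phi\colon\Gamma\to\Z$. Then $\|g\|_K$ is bounded by a polynomial in $\|g\|_\Gamma$ for $g\in K$.
\end{lem}

\begin{proof}
Take a finite symmetric generating set $\Sigma$ of $K$ and an element $h$ with $\phi(h)=1$. A word of length $l$ in $\Sigma\cup\{h^{\pm1}\}$ that represents an element of $K$ equals a product of at most $l$ conjugates $h^jsh^{-j}$, with $s\in\Sigma$ and $|j|\le l$. So it suffices to show that $c_j(s)=\|h^jsh^{-j}\|_K$ grows at most polynomially in $|j|$ for each fixed $s\in K$. From $hsh^{-1}=[h,s]s$ we get
$$c_{j+1}(s)\le c_j([h,s])+c_j(s).$$
Hence, for $j\ge0$, a polynomial bound for $[h,s]$ implies one for $s$. By nilpotency, iterating $s\mapsto[h,s]$ leads to the identity, for which $c_j=0$. For $j\le0$, replace $h$ by $h^{-1}$.
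\end{proof}

\begin{prop}\label{prop:induction}
Let $M^n$ be an open manifold with $\Ric\ge0$, \eqref{cond:V}, and \eqref{cond:D}. Suppose that $\Gamma=\pi_1(M,p)$ is torsion-free and nilpotent. Then\\
(1) $\inf_{j\ge1}|\gamma^j|/j>0$ for every nontrivial $\gamma\in\Gamma$;\\
(2) $\Gamma\simeq\Z^k$ for some $0\le k\le n-1$, and $\tM$ splits off $\R^k$ isometrically.
\end{prop}

\begin{proof}
We use induction on $n$. There is nothing to prove when $\Gamma$ is trivial, which covers $n=1$. Otherwise, choose a surjective homomorphism $\phi\colon\Gamma\to\Z$, and let $K$ be its kernel. Theorem \ref{thm:parallel} gives an equivariant function $f$ with parallel gradient. It is nonconstant, and we normalize it by $f(\tp)=0$. Thus
$$\tM=\R\times N,\qquad N=f^{-1}(0),\qquad f(t,y)=t/\ell\quad\text{for some }\ell>0.$$
Each $\gamma\in\Gamma$ shifts the coordinate $t$ by $\ell\phi(\gamma)$. In particular, $K$ preserves $f$ and $\nabla f$, so it acts only on the factor $N$. The quotient $F=N/K$ is a complete $(n-1)$-manifold with $\Ric\ge0$, universal cover $N$, and fundamental group $K$. Let $q\in F$ be the image of $\tp$.

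We check the remaining hypotheses for $(F,q)$. The Riemannian covering $\R\times F=\tM/K\to M$ restricts to a bijection from $[0,\ell)\times F$ onto $M$. Hence $F$ is noncompact, and
$$\ell\cdot\vol B^F_r(q)\le\vol B_{r+\ell}(p),$$
which gives \eqref{cond:V} for $F$. For $\gamma\in K$, the number $|\gamma|$ is the same in $N$ as in $\tM$, so Lemma \ref{lem:kernel} gives \eqref{cond:D} for $F$. Therefore the inductive hypothesis applies to $F$.

This proves (1) for $\gamma\in K$. For $\gamma\notin K$, it follows from $|\gamma^j|\ge j\ell|\phi(\gamma)|$.

Suppose that $\Gamma$ is not abelian. Being nilpotent, it then contains a nontrivial central commutator $z=[g,h]$. We have $z^{j^2}=[g^j,h^j]$, so $|z^{j^2}|\le2j(|g|+|h|)$, which contradicts (1). Thus $\Gamma$ is abelian, and $\Gamma\simeq\Z\times K$. Now (2) for $M$ follows from (2) for $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:split}]
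By Lemma \ref{lem:distortion}, $M$ satisfies \eqref{cond:D}. By Theorem \ref{thm:MG}, $\Gamma=\pi_1(M,p)$ has a torsion-free nilpotent subgroup $\Lambda$ of finite index. In $\tM/\Lambda$, the $r$-ball around the image of $\tp$ has volume at most $[\Gamma:\Lambda]\cdot\vol B_r(p)$, so this cover satisfies \eqref{cond:V}. It also satisfies \eqref{cond:D}, because a finite index subgroup is finitely generated with $\|\cdot\|_\Lambda\le C\|\cdot\|_\Gamma$. We conclude by applying Proposition \ref{prop:induction}(2) to $\tM/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm:abel} and \ref{mainthm:finite}]
Under either hypothesis, there is $s>1$ with $\RV(s)<s^2$. Choose $\beta<2$ with $\RV(s)<s^\beta$. Then there is $r_0>0$ such that $\vol B_{sr}(p)\le s^\beta\vol B_r(p)$ for all $r\ge r_0$. Iterating, as in \cite[Lemma 5.3]{NPZ26}, we get
$$\vol B_{s^jr_0}(p)\le s^{j\beta}\vol B_{r_0}(p)\qquad\text{for all }j\ge0.$$
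So \eqref{cond:V} holds, and Theorem \ref{mainthm:split} gives Theorem \ref{mainthm:abel}. If $\Ric>0$ at some point, then $\tM$ has no Euclidean factor. Hence $k=0$ in Theorem \ref{mainthm:split}, and $\pi_1(M)$ is finite.
\end{proof}

\begin{thebibliography}{NPZ26}

\bibitem[AG90]{AG90} U. Abresch and D. Gromoll, \emph{On complete manifolds with nonnegative Ricci curvature}, J. Amer. Math. Soc. \textbf{3} (1990), 355--374.

\bibitem[CG71]{CG71} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem[CM18]{CM18} A. Cianchi and V. Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

\bibitem[Gro81]{Gro81} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

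\bibitem[GM23]{GM23} U. Guarnotta and S. Mosconi, \emph{A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form}, Anal. PDE \textbf{16} (2023); arXiv:2105.12546.

\bibitem[HL11]{HL11} Q. Han and F. Lin, \emph{Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes in Mathematics, vol. 1, Amer. Math. Soc., 2011.

\bibitem[HH25]{HH25} H. Huang and X.-T. Huang, \emph{Splitting and slow volume growth for open manifolds with nonnegative Ricci curvature}, arXiv:2510.22708.

\bibitem[LU68]{LU68} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.

\bibitem[Mil68]{Mil68} J. Milnor, \emph{A note on curvature and fundamental group}, J. Differential Geom. \textbf{2} (1968), 1--7.

\bibitem[Nab80]{Nab80} P. Nabonnand, \emph{Sur les vari\'et\'es riemanniennes compl\`etes \`a courbure de Ricci positive}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{291} (1980), A591--A593.

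\bibitem[NPZ24]{NPZ24} D. Navarro, J. Pan, and X. Zhu, \emph{On the topology of manifolds with nonnegative Ricci curvature and linear volume growth}, arXiv:2410.15488.

\bibitem[NPZ26]{NPZ26} D. Navarro, J. Pan, and X. Zhu, \emph{Complete manifolds with nonnegative Ricci curvature and slow relative volume growth}, arXiv:2604.14537.

\bibitem[Osi01]{Osi01} D. V. Osin, \emph{Subgroup distortions in nilpotent groups}, Comm. Algebra \textbf{29} (2001), 5439--5463.

\bibitem[Sor00]{Sor00} C. Sormani, \emph{Nonnegative Ricci curvature, small linear diameter growth and finite generation of fundamental groups}, J. Differential Geom. \textbf{54} (2000), 547--559.

\bibitem[Tol84]{Tol84} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem[Uhl77]{Uhl77} K. Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}, Acta Math. \textbf{138} (1977), 219--240.

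\bibitem[Wei88]{Wei88} G. Wei, \emph{Examples of complete manifolds of positive Ricci curvature with nilpotent isometry groups}, Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988), 311--313.

\bibitem[Zha01]{Zha01} X. Zhang, \emph{A note on $p$-harmonic $1$-forms on complete manifolds}, Canad. Math. Bull. \textbf{44} (2001), 376--384.

\end{thebibliography}

\end{document}
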